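\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\newcommand{\cprod}{\mathbin{\square}}
\newcommand{\mprod}{\mathbin{\square_M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\define}[1]{\emph{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\title{\bf Lower Bounds on the Treewidth of\\ Direct and Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

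\begin{document}
\maketitle

\begin{abstract}
\noindent
Treewidth quantifies how far a graph is from being a tree. Kaul [2026] proved that $\tw(G\boxtimes H)\geq(\tw(G)+1)(\tw(H)+1)-1$ for all graphs $G$ and $H$. We show that the direct product, which keeps only the diagonal edges of the strong product, already satisfies a multiplicative bound, with a constant independent of the number of factors: $\tw(G_1\times\dots\times G_d)\geq\frac14\tw(G_1)\cdots\tw(G_d)-1$. If $d=2$ or some factor is bipartite, then the constant improves to $\frac12$, which is best possible. We also show that, among factors of given treewidth, complete graphs minimise the treewidth of the Cartesian product, the strong product, and a family of products between them. Both results hold for pathwidth too, and the second answers a question of Kaul.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Treewidth and pathwidth\footnote{Graphs are finite, undirected and have at least one vertex. They are simple, except for the graphs $Q_k$ in Section~\ref{sec:escape}. Let $[n]\coloneqq\{1,\dots,n\}$. A \define{tree-decomposition} $(T,\beta)$ of $G$ assigns a \define{bag} $\beta(t)\subseteq V(G)$ to each node $t$ of a tree $T$, so that the nodes whose bags contain a given vertex form a non-empty subtree, and each edge has both ends in some bag. Its \define{width} is the largest bag size minus~$1$. The \define{treewidth} $\tw(G)$ is the least width of a tree-decomposition of $G$. The \define{pathwidth} $\pw(G)$ is the least width of one in which $T$ is a path.}
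measure how closely a graph resembles a tree or a path. This paper asks how small they can be for a product of graphs whose own treewidth or pathwidth is prescribed.

The three standard products of $G$ and $H$ all have vertex set $V(G)\times V(H)$. In the \define{Cartesian product} $G\cprod H$, two vertices are adjacent if they agree in one coordinate and are adjacent in the other. In the \define{direct product} $G\times H$, they are adjacent if they are adjacent in both coordinates. The \define{strong product} $G\boxtimes H$ is the edge-disjoint union of these two graphs. Improving on work of Kozawa, Otachi and Yamazaki \cite{KOY} and of Hickingbotham and Wood \cite{HW}, Kaul \cite{Kaul} proved the following.

\begin{theorem}[\cite{Kaul}]
\label{thm:kaul}
For all graphs $G$ and $H$,
\begin{align*}
\tw(G\boxtimes H)&\geq(\tw(G)+1)(\tw(H)+1)-1,\\
\tw(G\cprod H)&\geq\tfrac12(\tw(G)+1)(\tw(H)+1)-1.
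\end{align*}
The first inequality also holds with $\pw$ in place of $\tw$.
\end{theorem}

The first inequality is an equality for complete graphs, so we strengthen it by asking which edges are needed. Our main result, proven in Section~\ref{sec:direct}, says that the edges of the direct product suffice for a multiplicative bound, however many factors there are.

\begin{theorem}
\label{thm:direct}
For all graphs $G_1,\dots,G_d$,
\[\tw(G_1\times\dots\times G_d)\geq\tfrac14\tw(G_1)\cdots\tw(G_d)-1.\]
If $d=2$ or some $G_i$ is bipartite, then
\[\tw(G_1\times\dots\times G_d)\geq\tfrac12\tw(G_1)\cdots\tw(G_d)-1.\]
Both statements also hold with $\pw$ in place of $\tw$.
\end{theorem}

To our knowledge, no such bound was known for the direct product, even with two factors. The closest work is by Hickingbotham and Wood \cite{HW}, who characterised when the direct product of two monotone classes has bounded treewidth, and showed that $\tw(G)$ and $\tw(G\times K_2)$ are polynomially tied.

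Iterating the two-factor bound would lose a factor of $2$ at each step, whereas the constants in Theorem~\ref{thm:direct} do not depend on $d$. The Cartesian product has no such constant: by Harper's bound on bandwidth \cite{Harper}, the Cartesian product of $d$ copies of $K_q$ has treewidth $O(q^d/\sqrt d)$ when $q$ is large compared with $d$. Note also that $\tw(G_i)$ cannot be replaced by $\tw(G_i)+1$ in Theorem~\ref{thm:direct}, since a direct product of copies of $K_2$ is a matching.

The constant $\frac12$ is optimal for every $d\geq2$, for both treewidth and pathwidth:

\begin{theorem}
\label{thm:sharp}
For all $d\geq2$ and $\epsilon>0$, there are bipartite graphs $G_1,\dots,G_d$ of arbitrarily large treewidth such that
\[\pw(G_1\times\dots\times G_d)\leq(\tfrac12+\epsilon)\tw(G_1)\cdots\tw(G_d).\]
\end{theorem}

We do not know whether $\frac12$ is valid for three or more non-bipartite factors (Question~\ref{q:half}).

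Our second result gives the exact minimum for products that lie between $\cprod$ and $\boxtimes$. Let $\cF$ be a family of subsets of $[d]$ that contains every singleton and is closed under taking subsets. The \define{$\cF$-product} $\cF(G_1,\dots,G_d)$ has vertex set $V(G_1)\times\dots\times V(G_d)$. Distinct vertices $x$ and $y$ are adjacent if $I\coloneqq\{i:x_i\neq y_i\}$ belongs to $\cF$ and $x_iy_i\in E(G_i)$ for all $i\in I$. The smallest such family gives the Cartesian product, and the largest gives the strong product. The following is proven in Section~\ref{sec:cliques}.

\begin{theorem}
\label{thm:cliques}
Let $\tau\in\{\tw,\pw\}$, let $G_1,\dots,G_d$ be graphs, and let $n_i\coloneqq\tau(G_i)+1$. For every family $\cF$ as above,
\[\tau\big(\cF(G_1,\dots,G_d)\big)\geq\tau\big(\cF(K_{n_1},\dots,K_{n_d})\big).\]
\end{theorem}

Since $\tau(K_n)=n-1$, this is tight for all $\cF$ and all $n_1,\dots,n_d$. Since $K_m\boxtimes K_n=K_{mn}$, it contains both of Kaul's strong product inequalities. It also sharpens his Cartesian inequality. For instance, Lucena \cite{Lucena} showed that $\tw(K_n\cprod K_n)=\frac12n(n+1)-1$ for $n\geq3$, so this is the least possible treewidth of $G\cprod H$ when $\tw(G)=\tw(H)=n-1$.

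Kaul \cite{Kaul} asked whether $\pw(G\cprod H)\geq\frac12(\pw(G)+1)(\pw(H)+1)-1$. Clarke, Messinger and Power \cite{CMP} showed that for $n\geq m\geq2$, the pathwidth of $K_m\cprod K_n$ equals the right-hand side below. So Theorem~\ref{thm:cliques} answers the question positively, with the best bound for each pair of values.

\begin{corollary}
Let $G$ and $H$ be graphs with $\pw(G)=m-1$ and $\pw(H)=n-1$, where $n\geq m\geq2$. Then
\[\pw(G\cprod H)\geq\begin{cases}\frac12m(n+1)-1&\text{if $m$ is even,}\\[2pt] \frac12(m+1)n-1&\text{if $m$ is odd.}\end{cases}\]
\end{corollary}

Like Kaul, we rely on two duality theorems. Two sets of vertices \define{touch} if they intersect or are joined by an edge. A \define{bramble} is a family of non-empty connected vertex sets that pairwise touch. Its \define{order} is the least size of a \define{hitting set}, that is, a set meeting every member.

\begin{theorem}[\cite{ST}]
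\label{thm:bramble}
The maximum order of a bramble in $G$ is $\tw(G)+1$.
\end{theorem}

A \define{separation} of $G$ is a partition $(L,S,R)$ of $V(G)$ into possibly empty sets with no edge between $L$ and $R$. Its \define{order} is $|S|$. The next theorem restates the existence of stoppages, due to Bienstock, Robertson, Seymour and Thomas.\footnote{A stoppage of order $k$ contains $(A,B)$ or $(B,A)$ whenever $G[A]\cup G[B]=G$ and $|A\cap B|\leq k$, and any two of its members $(A,B)$ and $(C,D)$ satisfy $G[A]\cup G[C]\neq G$. The last condition says that $V(G)\setminus A$ and $V(G)\setminus C$ touch, so we take $\cY$ to consist of the sets $V(G)\setminus A$. See also \cite[Section~3]{Kaul}.}

\begin{theorem}[\cite{BRST}]
\label{thm:stoppage}
If $\pw(G)\geq k$, then there is a family $\cY$ of non-empty, pairwise touching subsets of $V(G)$ that contains $L$ or $R$ for every separation $(L,S,R)$ of order at most $k$.
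\end{theorem}

We also use the following standard fact (see \cite{Reed}).

\begin{fact}
\label{fact:subtree}
In a tree-decomposition, the nodes whose bags meet a given non-empty connected set form a subtree. The subtrees given by the members of a bramble have a common node.
\end{fact}

\section{Escaping in a Direct Product}
\label{sec:escape}

This section proves Lemma~\ref{lem:replace}, which lets us replace a factor of a direct product by an explicit graph. We use a variant of the cops and robber game \cite{ST} in which the robber must always occupy an edge.

A \define{$c$-search} in a graph $F$ is a finite sequence $X_1,\dots,X_N$ of vertex sets, each of size less than $c$, in which $X_j\subseteq X_{j+1}$ or $X_{j+1}\subseteq X_j$ for each $j<N$. An \define{escape} is a sequence $e_1,\dots,e_N$ such that each $e_j$ is an edge of $F-X_j$, and $e_j$ and $e_{j+1}$ lie in the same component of $F-(X_j\cap X_{j+1})$. We say $F$ is \define{$c$-evasive} if every $c$-search has an escape. It is \define{online $c$-evasive} if escapes can be chosen by a rule under which $e_j$ depends only on $X_1,\dots,X_j$.

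\begin{lemma}
\label{lem:evasive}
If $F$ is online $c$-evasive, then $\tw(F)\geq c-1$. If $F$ is $c$-evasive, then $\pw(F)\geq c-1$.
\end{lemma}

\begin{proof}
Suppose that $(T,\beta)$ is a tree-decomposition of $F$ with all bags of size less than $c$. Subdivide each edge $st$ of $T$ by a node with bag $\beta(s)\cap\beta(t)$. Now adjacent bags are nested, and $T$ is still a path if it was one.

If $e$ is an edge of $F-\beta(s)$, then the nodes whose bags meet $e$ lie in one component of $T-s$. Say that $e$ \define{points} from $s$ to the neighbour of $s$ in that component. Suppose that $e$ points from $s$ to $t$, and that $e'$ is an edge of $F-\beta(t)$ in the same component $C$ of $F-(\beta(s)\cap\beta(t))$ as $e$. Since $C$ avoids one of the two bags, its subtree does not contain the edge $st$, and so lies on the same side of $st$ as $t$. Hence $e'$ does not point from $t$ to $s$.

If $F$ is online $c$-evasive, start at any node $t_1$. Given $t_1,\dots,t_j$, let $e_j$ be the reply to $\beta(t_1),\dots,\beta(t_j)$, and let $t_{j+1}$ be the node to which $e_j$ points from $t_j$. This is an infinite walk in $T$ that never backtracks, which is impossible.

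If $F$ is $c$-evasive and $T$ is the path $t_1\cdots t_N$, take an escape for $\beta(t_1),\dots,\beta(t_N)$. By induction, $e_j$ points from $t_j$ to $t_{j+1}$ for each $j<N$. Then $e_N$ has no node to point to, a contradiction.
\end{proof}

In the factors we need a stronger kind of escape, for sets that need not be nested.

\begin{lemma}
\label{lem:factor}
Let $k\geq1$, and let $S_1,\dots,S_N$ be sets of fewer than $k$ vertices of a graph $G$. If $\pw(G)\geq k$, then there are components $C_j$ of $G-S_j$, each with at least two vertices, such that $C_j$ touches $C_{j+1}$ for all $j<N$. If $\tw(G)\geq k$, then $C_j$ can be chosen as a function of $S_j$ alone.
\end{lemma}

\begin{proof}
First suppose that $\tw(G)\geq k$, and fix a bramble of order at least $k+1$. For $|S|<k$, the members that avoid $S$ all lie in one component $C(S)$ of $G-S$. Any two such components touch. If $C(S)=\{v\}$, then $S\cup\{v\}$ is a hitting set of size at most $k$, which is impossible. So take $C_j\coloneqq C(S_j)$.

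Now suppose that $\pw(G)\geq k$, and let $\cY$ be given by Theorem~\ref{thm:stoppage}. Let $(L,S,R)$ be a separation with $|S|<k$ and $R\in\cY$, and let $v\in R$ be isolated in $G-S$. Then $L\notin\cY$, and $(L,S\cup\{v\},R\setminus\{v\})$ is a separation of order at most $k$. Hence $R\setminus\{v\}\in\cY$. Repeating this with the separation $(L\cup\{v\},S,R\setminus\{v\})$, we see that $R$ stays in $\cY$ when all isolated vertices of $G-S$ are removed from it.

Let $R_0\coloneqq V(G)$, which is in $\cY$. Let $R_j$ be the union of the components of $G-S_j$ that touch $R_{j-1}$ and have at least two vertices. Assume $R_{j-1}\in\cY$. The union of the components of $G-S_j$ that do not touch $R_{j-1}$ is not in $\cY$, so the union of the other components is. By the previous paragraph, $R_j\in\cY$. By induction $R_N\neq\emptyset$, and we can choose $C_N\subseteq R_N,\ C_{N-1}\subseteq R_{N-1},\ \dots,\ C_1\subseteq R_1$ in this order, each touching the one chosen before it.
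\end{proof}

Let $Q_k$ be the graph with vertex set $[k]$ in which $i$ and $j$ are adjacent if $i+j>k$. In particular, $Q_k$ has a loop at each $i>k/2$. Every direct product below has at least one simple factor, and is therefore simple.

\begin{lemma}
\label{lem:replace}
Let $G$ and $H$ be graphs and let $k\geq1$. If $\tw(G)\geq k$ and $Q_k\times H$ is online $c$-evasive, then so is $G\times H$. If $\pw(G)\geq k$ and $Q_k\times H$ is $c$-evasive, then so is $G\times H$.
\end{lemma}

\begin{proof}
For $X\subseteq V(G\times H)$ and $h\in V(H)$, let $X^h\coloneqq\{g:(g,h)\in X\}$. For an edge $f=hh'$ of $H$, let $X^f\coloneqq X^h\cup X^{h'}$, and call $f$ \define{$X$-open} if $|X^f|<k$. Define
\[\widehat X\coloneqq\{(i,h)\in[k]\times V(H):i>k-|X^h|\}.\]
Then $|\widehat X|\leq|X|$, and the map $X\mapsto\widehat X$ preserves inclusion. If $(i,h)(i',h')$ is an edge of $(Q_k\times H)-\widehat X$, then
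\[k<i+i'\leq2k-|X^h|-|X^{h'}|,\]
so $hh'$ is $X$-open.

Let $X_1,\dots,X_N$ be a $c$-search in $G\times H$. Then $\widehat X_1,\dots,\widehat X_N$ is a $c$-search in $Q_k\times H$. Take an escape for it and project to $H$. This gives an $X_j$-open edge $f_j$ for each $j$. For each $j<N$ it also gives a walk in $H$, with first edge $f_j$ and last edge $f_{j+1}$, all of whose edges are $(X_j\cap X_{j+1})$-open.

Form a list of pairs as follows. Begin with $(X_1,f_1)$. For $j=1,\dots,N-1$, append $(X_j\cap X_{j+1},f)$ for each edge $f$ of the $j$-th walk in order, and then append $(X_{j+1},f_{j+1})$. Each pair $(Y,f)$ in the list has $|Y^f|<k$, and the edges in consecutive pairs share an end. Apply Lemma~\ref{lem:factor} to the sequence of sets $Y^f$. This assigns to each pair $(Y,f)$ a component $C$ of $G-Y^f$ with at least two vertices. Regarding $f$ as the set of its ends, $C\times f$ is disjoint from $Y$.

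\begin{claim}
\label{clm:lift}
Let $(Y,f)$ and $(Y',f')$ be consecutive pairs, with components $C$ and $C'$. From each vertex of $C\times f$ there is a walk in $(G\times H)-(Y\cap Y')$ to some vertex of $C'\times f'$.
\end{claim}

\begin{subproof}
Write $f=hh'$ and $f'=h'h''$, where possibly $h''=h$. Since $C$ and $C'$ touch and $|C'|\geq2$, there is an edge $uv$ of $G$ with $u\in C$ and $v\in C'$. Move the first coordinate within $C$ to $u$, while the second coordinate alternates between $h$ and $h'$. This ends at $(u,h)$ or $(u,h')$. Step to $(v,h')$ in the first case, and to $(v,h'')$ in the second. The whole walk lies in $(C\times f)\cup(C'\times f')$, which avoids $Y\cap Y'$.
\end{subproof}

Start at any vertex of $C\times f$ for the first pair, and apply Claim~\ref{clm:lift} along the list. Let $(g,h)$ be the vertex reached at the pair $(X_j,f_j)$, where $f_j=hh'$. Choose a neighbour $g'$ of $g$ in the component assigned to this pair, and let $e_j\coloneqq(g,h)(g',h')$. This edge avoids $X_j$. Every set $Y$ listed from $(X_j,f_j)$ to $(X_{j+1},f_{j+1})$ contains $X_j\cap X_{j+1}$. So $e_j$ and $e_{j+1}$ lie in the same component of $(G\times H)-(X_j\cap X_{j+1})$, and $e_1,\dots,e_N$ is an escape.

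Finally, suppose that $\tw(G)\geq k$ and that $Q_k\times H$ is online $c$-evasive. Then the list up to $(X_j,f_j)$ depends only on $X_1,\dots,X_j$, and each component depends only on its own pair. So $e_j$ can be chosen to depend only on $X_1,\dots,X_j$.
\end{proof}

\section{Treewidth of Direct Products}
\label{sec:direct}

This section proves Theorems~\ref{thm:direct} and~\ref{thm:sharp}.

Fix positive integers $k_1,\dots,k_d$. Order $P\coloneqq[k_1]\times\dots\times[k_d]$ coordinatewise, and let $\mu$ be the uniform probability measure on $P$. The \define{comparability graph} $\Gamma$ has vertex set $P$, with distinct elements adjacent when they are comparable. We bound $\tw(\Gamma)$ using Gladkov's extension of the Harris--Kleitman inequality.

\begin{theorem}[{\cite[Theorem~2.1]{Gladkov}}]
\label{thm:gladkov}
Let $r\geq2$, and let $U,A_1,\dots,A_r,D$ partition $P$ so that each set $U\cup A_i$ is closed upwards. Then
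\[\mu(U)\,\mu(D)\geq\sum_{i<j}\mu(A_i)\,\mu(A_j).\]
\end{theorem}

Gladkov states this for arbitrary product measures on $\{0,1\}^n$. The form above follows by taking preimages under a monotone map. Indeed, if $z_2,\dots,z_k\in\{0,1\}$ are independent with $\Pr(z_i=1)=1/i$, then $\max(\{1\}\cup\{i:z_i=1\})$ is uniform on $[k]$.

We also need balanced separators in the following form.

\begin{fact}[{\cite[(2.6)]{RS}}]
\label{fact:separator}
Every graph $F$ has a set $Y$ of at most $\tw(F)+1$ vertices such that each component of $F-Y$ has at most $\frac12|V(F)\setminus Y|$ vertices.
\end{fact}

The next proof follows Seymour's argument for two incomparable families \cite{Seymour}, with Theorem~\ref{thm:gladkov} in place of the Harris--Kleitman inequality.

\begin{lemma}
\label{lem:comparability}
$\tw(\Gamma)+1\geq\frac12|P|$.
\end{lemma}

\begin{proof}
Let $Y$ be given by Fact~\ref{fact:separator}, and let $y\coloneqq\mu(Y)$. It suffices to show that $y\geq\frac12$, so assume $y<1$. Let $C_1,\dots,C_r$ be the components of $\Gamma-Y$. Each has measure at most $\frac12(1-y)$, so $r\geq2$.

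Let $A_i$ be the set of all $p\in P$ such that $a\leq p\leq b$ for some $a,b\in C_i$. If $p\in A_i$ and $q\in A_j$ satisfy $p\leq q$, then some element of $C_i$ is at most some element of $C_j$, so $i=j$. In particular, the sets $A_i$ are disjoint. Let $A$ be their union. Let $U$ be the set of elements of $P\setminus A$ that lie above some element of $A$, and let $D\coloneqq P\setminus(A\cup U)$.

We check that $U\cup A_i$ is closed upwards. Let $p\in U\cup A_i$ and $q\geq p$. Then $q\in U\cup A$, and we may assume that $q\in A_j$ for some $j$. If $p\in A_i$, then $j=i$, as required. If $p\in U$, then $a\leq p\leq q$ for some $a\in A$. This forces $a\in A_j$ and hence $p\in A_j$, a contradiction.

Since $U\cup D\subseteq Y$ and $C_i\subseteq A_i$, Theorem~\ref{thm:gladkov} gives
\[\frac{y^2}4\geq\mu(U)\mu(D)\geq\sum_{i<j}\mu(C_i)\mu(C_j)=\frac12\Big((1-y)^2-\sum_i\mu(C_i)^2\Big)\geq\frac{(1-y)^2}4.\]
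Therefore $y\geq\frac12$.
\end{proof}

\begin{lemma}
\label{lem:model}
The graph $Q_{k_1}\times\dots\times Q_{k_d}\times K_2$ is online $\frac12|P|$-evasive.
\end{lemma}

\begin{proof}
The vertex set is $P\times\{0,1\}$. For $p\in P$, let $\bar p\coloneqq(k_1+1-p_1,\dots,k_d+1-p_d)$. Then $(p,0)$ is adjacent to $(\bar q,1)$ if and only if $p\geq q$. So the edges $m_p\coloneqq(p,0)(\bar p,1)$ form a perfect matching, and an edge joins $m_p$ to $m_q$ whenever $pq\in E(\Gamma)$.

By Lemma~\ref{lem:comparability} and Theorem~\ref{thm:bramble}, $\Gamma$ has a bramble of order at least $\frac12|P|$. Let $X$ be a set of fewer than $\frac12|P|$ vertices of the product. At most $|X|$ matching edges meet $X$. So the bramble has a member $B(X)$ such that $m_p$ avoids $X$ for all $p\in B(X)$. Reply to $X$ with one of these edges. For any two such sets $X$ and $X'$, the set $B(X)\cup B(X')$ is connected in $\Gamma$. Hence the ends of the corresponding matching edges induce a connected subgraph that avoids $X\cap X'$. So the replies form an escape.
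\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
Let $\tau\in\{\tw,\pw\}$ and $k_i\coloneqq\tau(G_i)$. We may assume that every $k_i\geq1$. In this proof, `evasive' means `online evasive' when $\tau=\tw$. Let $F\coloneqq G_1\times\dots\times G_d$.

Start from Lemma~\ref{lem:model}, and use Lemma~\ref{lem:replace} to replace $Q_{k_i}$ by $G_i$ for $i=1,\dots,d$ in turn. This shows that $F\times K_2$ is $\frac12k_1\cdots k_d$-evasive. By Lemma~\ref{lem:evasive},
\[\tau(F\times K_2)+1\geq\tfrac12k_1\cdots k_d.\]
Replacing each vertex in each bag of a decomposition of $F$ by its two copies shows that $\tau(F\times K_2)+1\leq2(\tau(F)+1)$. This gives the bound with constant $\frac14$. If some $G_i$ is bipartite, then so is $F$, and $F\times K_2$ consists of two disjoint copies of $F$. Then $\tau(F\times K_2)=\tau(F)$, which gives the constant $\frac12$.

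It remains to treat $d=2$. Let $I\coloneqq\{i\in[k_1]:i>k_1/2\}$, so $|I|=\lceil k_1/2\rceil$. Any two elements of $I$, distinct or not, are adjacent in $Q_{k_1}$. We show that $Q_{k_1}\times G_2$ is $|I|k_2$-evasive. Given an $|I|k_2$-search $X_1,\dots,X_N$, let
\[S_j\coloneqq\{h\in V(G_2):I\times\{h\}\subseteq X_j\}.\]
Then $|S_j|<k_2$, so Lemma~\ref{lem:factor} gives components $C_j$ of $G_2-S_j$. Since $C_j$ is connected and has at least two vertices, $(I\times C_j)\setminus X_j$ induces a connected subgraph with at least one edge. Let $e_j$ be such an edge. The set $C_j\cup C_{j+1}$ is connected and avoids $S_j\cap S_{j+1}$. So
\[\big(I\times(C_j\cup C_{j+1})\big)\setminus(X_j\cap X_{j+1})\]
is connected, and it contains $e_j$ and $e_{j+1}$. Thus $e_1,\dots,e_N$ is an escape, and it is chosen online when $\tau=\tw$. Lemmas~\ref{lem:replace} and~\ref{lem:evasive} now give $\tau(G_1\times G_2)\geq\lceil k_1/2\rceil k_2-1$.
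\end{proof}

The extremal examples are built from half graphs. The \define{$n$-blow-up} of a graph is obtained by replacing each vertex by $n$ independent vertices and each edge by $K_{n,n}$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $n$ be large. Let $G_1$ have parts $L=\{\ell_1,\dots,\ell_n\}$ and $R=\{r_1,\dots,r_n\}$, with $\ell_i$ adjacent to $r_j$ when $j\leq i$. Contracting the edges $\ell_ir_i$ gives $K_n$, so $\tw(G_1)\geq n-1$. Let $G_2$ be the $n$-blow-up of the four-vertex path $P_4$. Contracting a perfect matching between its first two layers and another between its last two gives $K_{2n}$, so $\tw(G_2)\geq2n-1$. For $i\geq3$, let $G_i\coloneqq K_{n,n}$, which has treewidth $n$. Thus
\[\tw(G_1)\cdots\tw(G_d)\geq(n-1)(2n-1)n^{d-2}=(2-o(1))n^d.\]

The sets $\{\ell_i,\dots,\ell_n\}\cup\{r_1,\dots,r_i\}$, for $i=1,\dots,n$, form a path-decomposition of $G_1$. Its bags have size $n+1$, the first contains $L$, and the last contains $R$. Each component of $G_1\times P_4$ has four layers, which are alternately copies of $L$ and $R$, and consecutive layers induce copies of $G_1$. Concatenating three copies of this path-decomposition, with alternating directions, shows that $\pw(G_1\times P_4)+1\leq n+1$.

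The direct product of a bipartite graph with $K_{n,n}$ consists of two disjoint copies of its $n$-blow-up. So $G_1\times\dots\times G_d$ is a disjoint union of copies of the $n^{d-1}$-blow-up of $G_1\times P_4$. Its pathwidth is therefore less than $(n+1)n^{d-1}=(1+o(1))n^d$.
\end{proof}

\section{Complete Graphs are Extremal}
\label{sec:cliques}

This section proves Theorem~\ref{thm:cliques} by replacing one factor at a time.

For graphs $G$ and $H$ and a set $M\subseteq E(H)$, let $G\mprod H$ be obtained from $G\cprod H$ by adding all edges $(g,h)(g',h')$ with $gg'\in E(G)$ and $hh'\in M$. If $A$ and $B$ touch in $G$, then $A\times\{h\}$ and $B\times\{h'\}$ touch in $G\mprod H$ in each of the following cases:
\begin{equation}
\label{eq:touch}
h=h';\qquad hh'\in M;\qquad hh'\in E(H)\text{ and }A\cap B\neq\emptyset.\tag{$\star$}
\end{equation}

For treewidth we follow Kaul's method \cite{Kaul} of recording which bags hit a copy of a bramble. The new step is to split the bramble along a minimum hitting set. The exchange argument used for the bag sizes is the usual one for showing that such sets are well-linked \cite{Reed}.

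\begin{lemma}
\label{lem:clique-tw}
If $n=\tw(G)+1$, then $\tw(G\mprod H)\geq\tw(K_n\mprod H)$.
\end{lemma}

\begin{proof}
Let $\cB$ be a bramble of order $n$ in $G$, and let $W$ be a hitting set of size $n$. Take $W$ as the vertex set of $K_n$. For $w\in W$, let $\cB_w\coloneqq\{B\in\cB:w\in B\}$, which is non-empty since $W$ is minimum. For $S\subseteq V(G)$, let
\[W(S)\coloneqq\{w\in W:S\text{ meets every member of }\cB_w\}.\]
Every member of $\cB$ lies in some $\cB_w$, so $S\cup(W\setminus W(S))$ is a hitting set for $\cB$. Hence $|W(S)|\leq|S|$.

Let $(T,\beta)$ be a tree-decomposition of $G\mprod H$. Write $S_h(t)\coloneqq\{g:(g,h)\in\beta(t)\}$, and define
\[\beta'(t)\coloneqq\{(w,h):h\in V(H),\ w\in W(S_h(t))\}.\]
Then $|\beta'(t)|\leq\sum_h|S_h(t)|=|\beta(t)|$. It remains to show that $(T,\beta')$ is a tree-decomposition of $K_n\mprod H$.

The nodes $t$ with $(w,h)\in\beta'(t)$ form the intersection of the subtrees given by the sets $B\times\{h\}$ with $B\in\cB_w$. So they form a connected set. Now let $(w,h)$ and $(w',h')$ be equal or adjacent in $K_n\mprod H$. Then $h=h'$, or $hh'\in M$, or $hh'\in E(H)$ and $w=w'$. By \eqref{eq:touch},
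\[\{B\times\{h\}:B\in\cB_w\}\cup\{B\times\{h'\}:B\in\cB_{w'}\}\]
is a bramble in $G\mprod H$. By Fact~\ref{fact:subtree}, some bag $\beta(t)$ meets all of its members. Then $\beta'(t)$ contains both $(w,h)$ and $(w',h')$.
\end{proof}

For pathwidth, the linear order of the bags takes the place of the hitting set.

\begin{lemma}
\label{lem:clique-pw}
If $n=\pw(G)+1$, then $\pw(G\mprod H)\geq\pw(K_n\mprod H)$.
\end{lemma}

\begin{proof}
Let $\cY$ be given by Theorem~\ref{thm:stoppage} with $k=n-1$, and let $V(K_n)=[n]$.

\begin{claim}
\label{clm:intersect}
If $(L,S,R)$ and $(L',S',R')$ are separations of $G$ with $L,R'\in\cY$ and $|S|+|S'|<n$, then $L\cap R'\neq\emptyset$.
\end{claim}

\begin{subproof}
Let $Z\coloneqq S\cup S'$. The separation $(L\setminus Z,Z,R\setminus Z)$ has order less than $n$, and $R\setminus Z$ does not touch $L$. So $L\setminus Z\in\cY$. Likewise $R'\setminus Z\in\cY$. These two sets touch, and each is a union of components of $G-Z$. Hence they intersect.
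\end{subproof}

Let $X_1,\dots,X_N$ be the bags, in order, of a path-decomposition of $G\mprod H$. We may assume that $X_1=X_N=\emptyset$. For $h\in V(H)$ and $t\in[N]$, let $S_h(t)\coloneqq\{g:(g,h)\in X_t\}$. Let $L_h(t)$ be the set of $g$ such that $(g,h)$ appears only in bags before $X_t$, and let $R_h(t)$ be the set of $g$ such that $(g,h)$ appears only in bags after $X_t$. Then $(L_h(t),S_h(t),R_h(t))$ is a separation of $G$.

If $|S_h(t)|<n$, call $t$ \define{early} for $h$ when $R_h(t)\in\cY$, and \define{late} for $h$ when $L_h(t)\in\cY$. One of these must hold. In particular, $1$ is early and $N$ is late. So for $i\in[n]$ we may define
\begin{align*}
p(i,h)&\coloneqq\max\{t:t\text{ is early for $h$ and }|S_h(t)|\leq i-1\},\\
q(i,h)&\coloneqq\min\{t:t\text{ is late for $h$ and }|S_h(t)|\leq n-i\}.
\end{align*}
Let $X'_t\coloneqq\{(i,h):p(i,h)<t<q(i,h)\}$.

\begin{claim}
\label{clm:overlap}
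If $(i,h)$ and $(j,h')$ are equal or adjacent in $K_n\mprod H$, then $p(j,h')+1<q(i,h)$.
\end{claim}

\begin{subproof}
Write $p\coloneqq p(j,h')$ and $q\coloneqq q(i,h)$, and suppose that $q\leq p+1$. The sets $L\coloneqq L_h(q)$ and $R\coloneqq R_{h'}(p)$ belong to $\cY$, so they touch. Vertices of $L\times\{h\}$ appear only in $X_1,\dots,X_p$, and vertices of $R\times\{h'\}$ appear only in $X_{p+1},\dots,X_N$. So these two sets do not touch. By \eqref{eq:touch}, $h\neq h'$ and $hh'\notin M$. Hence $hh'\in E(H)$ and $i=j$. But then
\[|S_h(q)|+|S_{h'}(p)|\leq(n-i)+(i-1)<n.\]
By Claim~\ref{clm:intersect}, $L\cap R\neq\emptyset$, contrary to \eqref{eq:touch}.
\end{subproof}

By Claim~\ref{clm:overlap}, each vertex of $K_n\mprod H$ lies in a non-empty interval of the sets $X'_t$, and the intervals of adjacent vertices intersect. So $X'_1,\dots,X'_N$ is a path-decomposition.

To bound its width, fix $t$ and $h$, and let $s\coloneqq|S_h(t)|$. We show that $(i,h)\in X'_t$ for at most $s$ values of $i$. This is clear if $s\geq n$. If $t$ is early for $h$, then $p(i,h)\geq t$ for all $i>s$. If $t$ is late for $h$, then $q(i,h)\leq t$ for all $i\leq n-s$. In each case at most $s$ values remain. Summing over $h$ gives $|X'_t|\leq|X_t|$.
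\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Fix $i\in[d]$. Let $H$ be the product of the other factors with respect to the family $\{I\in\cF:i\notin I\}$, where $H=K_1$ if $d=1$. Let $M$ be the set of edges of $H$ whose ends differ in a set $I$ of coordinates with $I\cup\{i\}\in\cF$. Since $\cF$ contains $\{i\}$ and is closed under taking subsets, $\cF(G_1,\dots,G_d)$ is isomorphic to $G_i\mprod H$. Neither $H$ nor $M$ depends on $G_i$. By Lemma~\ref{lem:clique-tw} or Lemma~\ref{lem:clique-pw}, replacing $G_i$ by $K_{n_i}$ does not increase $\tau$. Do this for $i=1,\dots,d$.
\end{proof}

One problem remains. By Theorems~\ref{thm:direct} and~\ref{thm:sharp}, the best constant valid for all direct products lies between $\frac14$ and $\frac12$. Our proof loses a factor of $2$ in passing from $F\times K_2$ back to $F$, and we have not been able to avoid this for three or more non-bipartite factors.

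\begin{question}
\label{q:half}
Is $\tw(G_1\times\dots\times G_d)\geq\frac12\tw(G_1)\cdots\tw(G_d)-1$ for all graphs $G_1,\dots,G_d$?
\end{question}

\end{document}
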